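\documentclass[reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PD}{PD}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\sH}{\mathsf H}
\newcommand{\sE}{\mathsf E}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newtheorem{Introthm}{Theorem}
\renewcommand{\theIntrothm}{\Alph{Introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
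\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{Derived equivalence classification of Brauer configuration algebras of large multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to derived equivalence the Brauer configuration algebras whose multiplicities are at least six, and all Brauer configuration orders. Most of these algebras are wild. Cutting a configuration along its polygons with more than two angles produces a collection of surfaces with line fields, and diffeomorphisms of these surfaces give derived equivalences for arbitrary multiplicities. For the converse we use a matrix factorization to show that derived equivalences preserve the simple modules along which we cut.
\end{abstract}

\maketitle

\section*{Introduction}

Brauer configuration algebras were introduced by Green and Schroll \cite{GS17}. They are defined like Brauer graph algebras, except that edges are replaced by \emph{polygons}, which may have any number of ends. Over an algebraically closed field they are the symmetric special multiserial algebras \cite{GS16}. In contrast to Brauer graph algebras, most of them have wild representation type.

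For Brauer graph algebras, derived equivalence is understood. Antipov found a list of invariants \cite{An,AZ}, and Opper and Zvonareva proved that it is complete \cite{OZ}. Recent extensions of this work, to fractional Brauer graph algebras \cite{Xi1,Xi2} and to stable equivalences \cite{LCLX}, remain within the biserial world. For Brauer configuration algebras the closest result known to us is due to Aoki and Zhang \cite{AoZ}, who realize certain tilting mutations as flips of polygons. Flips produce derived equivalences, but they do not decide whether two algebras are derived equivalent, and even for graphs they do not reach all derived equivalent algebras \cite{An}.

To state our results, call a polygon with at least three angles a \emph{junction} and call its angles \emph{legs}. Breaking all junctions into their legs leaves a collection of ribbon graphs with legs, the \emph{sheets}. Walking along a face from a leg $h$, one reaches a next leg $h^\sharp$ after $\ell(h)$ steps. Faces without legs are called \emph{closed}. Precise definitions are in Section \ref{S1}.

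\begin{Introthm}\label{A}
Let $\Gamma$ and $\Gamma'$ be connected Brauer configurations with algebras $A$ and $A'$. Suppose that there are compatible bijections $X\mapsto X'$ of sheets, $U\mapsto U'$ of junctions and $h\mapsto h'$ of legs, and integers $n_h$ depending only on the junction of $h$, such that the following hold.
\begin{enumerate}
\item[(M1)] For every leg, $(h^\sharp)'=(h')^\sharp$ and $\ell(h')=\ell(h)+n_{h^\sharp}-n_h$.
\item[(M2)] The sheets $X$ and $X'$ have the same number of vertices and the same multi-set of perimeters of closed faces.
\item[(M3)] Either neither of $X$ and $X'$ is bipartite, or they have bipartitions $\varepsilon,\varepsilon'$ with $\varepsilon'(h')=(-1)^{n_h}\varepsilon(h)$ for all legs $h$ of $X$.
\item[(M4)] The sheets $X$ and $X'$ have the same multi-set of multiplicities.
\end{enumerate}
Then $A$ and $A'$ are derived equivalent. If all multiplicities of $\Gamma$ and $\Gamma'$ are at least $6$, the converse holds.
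\end{Introthm}

For fixed bijections, (M1) is a system of linear equations and (M3) is a parity condition, so the criterion is effective. Without junctions it is the criterion of \cite{OZ}. We do not settle the converse for multiplicities below $6$; see Remark \ref{bound}.

Every Brauer configuration algebra is a quotient of a $\Bbbk[[z]]$-order $\Lambda$ which does not depend on the multiplicities. For graphs these are the ribbon graph orders of \cite{KR,Gn}. For the orders we need no hypothesis.

\begin{Introthm}\label{B}
Two connected Brauer configuration orders are derived equivalent if and only if there are bijections and integers satisfying \textup{(M1)--(M3)}.
\end{Introthm}

The construction of equivalences rests on the key idea of \cite{OZ}. An algebra is one of many arc systems on a surface with a line field, and the $A_\infty$-categories of all these systems are Morita equivalent. One may therefore move by arbitrary diffeomorphisms instead of flips, and is left with a question on orbits of line fields. We apply this to each sheet, relative to its legs, using the categories of \cite{HKK}. The resulting tilting complexes are glued along the junctions by Milnor patching (compare \cite{HX}) and then reduced from the order to the algebra. The use of orders to study tilting complexes over Brauer graph algebras is due to Gnedin and to Eisele; see \cite{Ei}.

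The converse needs a new argument, because a derived equivalence has no evident reason to respect the decomposition into sheets. It follows from a rigidity statement.

\begin{Introthm}\label{C}
Let $A$ and $A'$ be Brauer configuration algebras with all multiplicities at least $6$, and let $T$ be a tilting complex over $A$ with endomorphism algebra $A'$. There is a bijection $U\mapsto U'$ between the junctions, with $|U'|=|U|$, such that $\RHom(T,S_U)$ is a shift of the simple module $S_{U'}$.
\end{Introthm}

For the proof we build a periodic complex of bimodules from twisted central elements. Its cohomology is semisimple and lives at the junctions, and a degree count shows that the complex is formal. Transporting it along $T$ expresses $\sum_{U'}(|U'|-2)$ as a weighted sum of squares, which forces the theorem.

\section*{Conventions}

The field $\Bbbk$ is algebraically closed, of any characteristic, and equivalences are $\Bbbk$-linear. Modules are right modules and paths are composed from left to right. We put $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$. For a vertex $U$ of a quiver, $P_U$, $S_U$ and $\bS_U$ denote the indecomposable projective module, the simple module and the one-dimensional bimodule. Objects attached to $\Gamma'$ carry a prime.

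\section{Brauer configuration algebras and their orders}\label{S1}

This section fixes the combinatorics and collects the facts on tilting complexes that we need.

\subsection{Configurations and sheets}

\begin{definition}
A \textbf{Brauer configuration} $\Gamma$ consists of a finite set $\sH$ of \textbf{angles}, a permutation $\rho$ of $\sH$, a partition of $\sH$ into \textbf{polygons} with at least two elements each, and a \textbf{multiplicity} $m_v\geq1$ for each $\rho$-orbit $v$. These orbits are the \textbf{vertices} and form the set $V$. We assume that $\Gamma$ is connected, that is, no proper non-empty subset of $\sH$ is both a union of vertices and a union of polygons.
\end{definition}

Polygons with two angles are \textbf{edges}, the others are \textbf{junctions}, and the angles of junctions are \textbf{legs}. Let $\iota$ be the involution which exchanges the two angles of each edge and fixes the legs. A \textbf{sheet} is an orbit of the group $\langle\rho,\iota\rangle$, and a \textbf{face} is an orbit of $\iota\rho$. A face without legs is \textbf{closed}, and its cardinality is its \textbf{perimeter}. For a leg $h$ put
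\[
\ell(h)=\min\{j\geq1 : (\iota\rho)^jh\text{ is a leg}\},\qquad h^\sharp=(\iota\rho)^{\ell(h)}h .
\]
The walk from $h$ to $h^\sharp$ passes along $\ell(h)-1$ sides of edges. A \textbf{bipartition} of a sheet is a function $\varepsilon$ from its vertices to $\{\pm1\}$ which takes different values at the two ends of each edge. We write $\varepsilon(h)$ for its value at the vertex of $h$.

\subsection{Orders and algebras}

A partition of $\sH$ defines a quiver whose vertices are the parts, with an arrow $\alpha_h$ from the part of $h$ to the part of $\rho h$ for each $h\in\sH$. Take its complete path algebra modulo the relations $\alpha_h\alpha_g=0$ for $g\neq\rho h$. The partitions into polygons, into edges and single legs, and into singletons give algebras
\[
\Lambda\subseteq L\subseteq H .
\]
We call $\Lambda$ the \textbf{Brauer configuration order}. The algebra $L$ is a product of algebras $L_X$ indexed by the sheets, and $H$ is a product of hereditary orders $H_v$ indexed by the vertices. All three have the same radical $\fr$, with a topological basis of non-trivial paths $\alpha_h\alpha_{\rho h}\cdots$ around the vertices.

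For $h\in v$ let $C_h$ be the path of length $|v|$ starting with $\alpha_h$. Put
\[
z_v=\sum_{h\in v}C_h,\qquad z=\sum_v z_v,\qquad z^m=\sum_v z_v^{m_v},\qquad R=\Bbbk[[z]],\qquad F=\Bbbk((z)).
\]
Then $\Lambda$ is free of finite rank over $R$, and $\Lambda\otimes_RF=\prod_vM_{|v|}(F)$. Its center is $\Bbbk\oplus\bigoplus_vz_v\Bbbk[[z_v]]$. For $x\in H$ let $x_h$ be the coefficient of the idempotent $e_h$. The \textbf{Brauer configuration algebra} is
\[
A=\Lambda/\omega,\qquad \omega=\Big\{z^mx : x\in H,\ \sum_{h\in U}x_h=0\text{ for all polygons }U\Big\}.
\]
Thus paths around $v$ of length greater than $m_v|v|$ vanish in $A$, and the elements $z^me_h$ with $h\in U$ have a common image $s_U$. These are the relations of \cite{GS17}. The $s_U$ are central and span the socle.

Let $\tr_v\colon\Lambda\to R$ be the trace of the factor $M_{|v|}(F)$. Let $\varphi(x)$ be the sum over $v$ of the coefficient of $z^{m_v}$ in $\tr_v(x)$.

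\begin{lem}\label{dual}
We have $\omega=\{x\in\Lambda:\varphi(x\Lambda)=0\}$, and $\omega\cong\Hom_R(\Lambda,R)$ as bimodules. In particular, $\varphi$ is a symmetrizing form on $A$.
\end{lem}

\begin{proof}
For the non-degenerate pairing $(x,y)\mapsto\sum_vz^{-m_v-1}\tr_v(xy)$ on $\Lambda\otimes F$, the lattice dual to $\fr$ is $z^mH$. Pairing also with the idempotents of $\Lambda$ shows that the lattice dual to $\Lambda$ is $\omega$. An element $x$ pairs integrally with $\Lambda$ if and only if $\varphi(xz^j\Lambda)=0$ for all $j\geq0$.
\end{proof}

\begin{lem}\label{res}
Let $h$ be a leg. The minimal projective resolution of the $L$-module $S_h$ has length $\ell(h)$. Its $j$-th term is the projective at the part containing $(\iota\rho)^jh$, and its differentials are arrows.
\end{lem}

\begin{proof}
The radical of $P_h$ is $\alpha_hL$. The module $\alpha_gL$ is projective if $\rho g$ is a leg, and has syzygy $\alpha_{\iota\rho g}L$ otherwise.
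\end{proof}

\subsection{Tilting complexes}

By Rickard's theorem \cite{Ri}, two algebras are derived equivalent if and only if one is the endomorphism algebra of a tilting complex $T$ over the other. The action of central elements on $T$ then defines an isomorphism $\Psi$ between the centers. Over $\Lambda$, $L$ and their quotients we take $T$ minimal. For a bimodule or complex of bimodules $N$ we write
\[
\sE_T(N)=\Hom^\bullet(T,T\otimes N).
\]
This is an exact functor of $N$. If $P_U$ occurs exactly once in $T$, then $\sE_T(\bS_U)=\Bbbk$ in degree $0$.

We use two more standard facts.
\begin{itemize}
\item Let $T$ be a perfect complex over a symmetric algebra with form $\varphi$. The supertrace $\varphi_T$, obtained by applying $\varphi$ to the alternating sum of the traces of the components of an endomorphism, induces a perfect pairing of $\Hom(T,T[i])$ with $\Hom(T,T[-i])$.
\item A perfect complex $T$ over a finite-dimensional algebra with $\Hom(T,T[1])=0$ is isomorphic to its twist by any element of a connected algebraic group of automorphisms \cite{HS}.
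\end{itemize}

\begin{lem}\label{socle}
If $T$ is a tilting complex over $A$ with $\End T=A'$, then $\Psi$ identifies the socles of $A$ and $A'$.
\end{lem}

\begin{proof}
For $x\in A'$, the number $\varphi_T(\Psi(s_U)x)$ is the supertrace of $x$ on $\Hom^*(T,S_U)$. It vanishes for nilpotent $x$, so $\Psi(s_U)\rad A'=0$. The same argument applies to the inverse equivalence.
\end{proof}

\section{Orbits of line fields relative to the legs}

In this section $X$ and $X'$ are sheets in which every face contains a leg. We decide when their graded surfaces are diffeomorphic in a way compatible with given shifts at the legs.

Let $\Sigma$ be the ribbon surface of $X$. We regard the vertices as punctures and extend each leg to the boundary, where it ends in a point of a finite set $M$. As in \cite[Section 3]{OZ}, there is a line field $\eta$ on the punctured surface which is tangent to concentric circles around the punctures and transverse to all edges and legs. We take it tangent to $\partial\Sigma$ at $M$. It has the following properties.
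\begin{enumerate}
\item[(a)] The winding number around each puncture is $0$.
\item[(b)] Between the ends of $h$ and $h^\sharp$, it makes $\ell(h)-1$ half-turns relative to $\partial\Sigma$, one for each side of an edge.
\item[(c)] Orient it counter-clockwise around each puncture, and thereby along the legs. These orientations disagree across each edge. Hence the orientation class $w(\eta)\in H^1(\Sigma,M;\FF)$ counts the edges traversed by a path.
\end{enumerate}

The next result is a relative version of the orbit computation in \cite{OZ}, which relies on \cite{Ka,LP}. The punctures allow a direct proof.

\begin{prp}\label{orbit}
Let $h\mapsto h'$ be a bijection between the legs of $X$ and $X'$, and let $n_h$ be any integers such that \textup{(M1)} and \textup{(M3)} hold. Let $\beta$ be a bijection between the vertices. Then both bijections are induced by an orientation-preserving diffeomorphism $f\colon\Sigma\to\Sigma'$ for which $f^*\eta'$ is homotopic to $\eta$, by a homotopy making $\pm n_h$ half-turns at the end of each leg $h$. The sign depends only on conventions.
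\end{prp}

\begin{proof}
By (M1), the sheets have the same number of faces and the same number $\frac12\sum_h(\ell(h)-1)$ of edges. So $\Sigma$ and $\Sigma'$ have the same genus, and some $f$ induces both bijections. The obstruction to the required homotopy is a class $\delta$ in the first integral cohomology of the punctured surface relative to $M$. It is the difference class of $\eta$ and $f^*\eta'$, corrected by the coboundary $\pm\partial n$.

By (a), $\delta$ vanishes on loops around punctures. By (b) and (M1), it vanishes on boundary segments for the appropriate sign. Therefore
\[
\delta\in H^1(\Sigma,\partial\Sigma;\ZZ)=\PD\big(H_1(\Sigma;\ZZ)\big),
\]
where $\PD$ is Poincar\'e duality. Modulo $2$ it equals $w+w'$, where $w=w(\eta)$ and $w'=f^*w(\eta')+\partial n$.

We first make $\delta$ even. In the bipartite case it is even by (c) and (M3). Otherwise $w$ and $w'$ are both non-zero on $H_1(\Sigma;\FF)$. Write $w+w'=\PD(\gamma)$. Every non-zero class $c\in H_1(\Sigma;\FF)$ is represented by a simple closed curve, and the Dehn twist about it replaces $w'$ by $w'+w'(c)\PD(c)$. Note that $w(\gamma)=w'(\gamma)$. If this value is $1$, twist about $\gamma$. If it is $0$, choose $c$ with $w(c)=w'(c)=1$, and twist first about $c$ and then about $\gamma+c$. In both cases $w'$ becomes $w$.

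Now push a puncture along a simple closed curve $\gamma$. This is the product of opposite Dehn twists about two parallel copies of $\gamma$ with the puncture between them. By (a) and the Poincar\'e--Hopf theorem, the winding numbers of the copies differ by $2$. So pushing changes $\delta$ by $\pm2\PD(\gamma)$. Simple closed curves generate $H_1(\Sigma;\ZZ)$, so a product of such maps makes $\delta$ zero.
\end{proof}

\section{Derived equivalences from arc systems}

We now prove the sufficiency statements of Theorems \ref{A} and \ref{B}. Multiplicities are arbitrary in this section.

\subsection{Equivalences between sheets}

Consider a compact oriented surface with a line field, and with marked intervals and marked circles in the boundary which meet every boundary component. A system $\cA$ of graded arcs defines an $A_\infty$-category $\cF_\cA$ with zero differential. Its morphisms are spanned by identities and by paths in the marked boundary between ends of arcs, and composition is concatenation. A \emph{boundary arc} is an arc parallel to an unmarked boundary interval. A system is \emph{full} if it contains all boundary arcs and cuts the surface into polygons.

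\begin{thm}[{\cite[Sections 3.3 and 3.4]{HKK}}]\label{hkk}\leavevmode
\begin{enumerate}
\item Any two full systems are connected by a chain of inclusions of full systems and changes of grading. The inclusions induce Morita equivalences, and regrading an arc shifts the corresponding object.
\item Suppose that $\cA$ cuts the surface into polygons, each having exactly one side which is a boundary arc not in $\cA$. Then $\cF_\cA$ has no higher products. In the full system obtained by adding the boundary arcs, each of them is isomorphic, up to shift, to the twisted complex formed by the other sides of its polygon.
\end{enumerate}
\end{thm}

\begin{prp}\label{sheet}
Let $X$ and $X'$ be corresponding sheets under data satisfying \textup{(M1)--(M3)}, and let $\beta$ be any bijection between their vertices. There is a tilting complex $T$ over $L_X$ with $\End T=L_{X'}$ such that $\Psi(z_v)=z_{\beta(v)}$ and $\RHom(T,S_h)\cong S_{h'}[\pm n_h]$ for all legs $h$. The sign depends only on conventions.
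\end{prp}

\begin{proof}
Insert an auxiliary leg in every closed face of $X$ and $X'$, and match these legs according to perimeter. Condition (M1) holds for any value of $n_h$ at an auxiliary leg, and we choose the parity so that (M3) persists. Suppose that the proposition holds for the enlarged sheets. The summands of $T$ indexed by the original edges and legs of $X'$ then generate the perfect complexes $Y$ with $\Hom^*(Y,S_h)=0$ for all auxiliary $h$. This subcategory is $\per L_X$, so these summands give the required complex. We may therefore assume that every face contains a leg.

Replace the punctures of $\Sigma$ by marked circles and the points of $M$ by marked intervals. The edges and legs are transverse to $\eta$, which gives them gradings for which all angles have degree $0$. They form a system $\cA$ as in Theorem \ref{hkk}(2), and $\cF_\cA$ is the uncompleted version $L^\circ$ of $L_X$. By Lemma \ref{res}, the boundary arc $b_h$ from $h$ to $h^\sharp$ represents a shift of $S_h$. The shift is determined by the degree of the marked boundary path from $h$ to $b_h$.

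Proposition \ref{orbit} transports the edges and legs of $X'$ to a second $\eta$-graded system $\cA'$ on the same surface, with $\cF_{\cA'}=L'^\circ$. By Theorem \ref{hkk}, its arcs form a tilting complex $T$ over $L^\circ$ with endomorphism algebra $L'^\circ$. The arc $b_h$ belongs to every full system, and the gradings of $h$ and $h'$ differ by $\pm n_h$ at their common marked interval. This gives the assertion about $S_h$.

To compute $\Psi$, take an end of an arc on the circle of $v$, and let $c$ be the endomorphism which goes once around that circle. It has degree $0$. For two such ends these endomorphisms have the form $ab$ and $ba$, and the cones of $ab-1$ and $ba-1$ agree up to shift. Hence, up to shift, the cone of $c-1$ stays the same along the chain of full systems. For $\cA$ it is a module on which $z_v$ acts as $1$ and the other $z_w$ act as $0$, and similarly for $\cA'$ and $\beta(v)$. Moreover, $\Psi$ preserves the ideal generated by all $z_w$, as this is the annihilator of $S_h$ in the center. The centers are coordinate rings of unions of lines, so $\Psi(z_v)=z_{\beta(v)}$. Finally, apply $-\otimes_{\Bbbk[z]}\Bbbk[[z]]$.
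\end{proof}

\subsection{Gluing along junctions}

\begin{prp}\label{glue}
Given data satisfying \textup{(M1)--(M3)} and a bijection $\beta\colon V\to V'$ compatible with the sheets, there is a tilting complex $T$ over $\Lambda$ with $\End T=\Lambda'$ and $\Psi(z_v)=z_{\beta(v)}$.
\end{prp}

\begin{proof}
Let $T^L$ be the sum of the minimal complexes from Proposition \ref{sheet}. For each leg $h$, the module $P_h$ occurs exactly once in $T^L$, in a degree depending only on the junction $U$ of $h$. Replace $\bigoplus_{h\in U}P_h=e_UL$ by $e_U\Lambda$, and do the same at the edges. The differentials have entries in $\fr\subset\Lambda$, so we obtain a complex $T$ over $\Lambda$ with $T\otimes_\Lambda L=T^L$.

The bimodule $L/\Lambda$ is the sum of the $\bS_U^{|U|-1}$ over all junctions. So $\sE_T(L/\Lambda)=\Bbbk^{\text{legs}}/\Bbbk^{\text{junctions}}$, in degree $0$. The map to it from $H^*\sE_T(L)=L'$ is given by the action on the spaces $\Hom^*(T^L,S_h)$, that is, by the coefficients of the idempotents $e_{h'}$. It is surjective with kernel $\Lambda'$. Hence $H^*\sE_T(\Lambda)=\Lambda'$.

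The summands of $T^L$ indexed by edges generate the perfect complexes left orthogonal to all $S_h$. These are the complexes built from projectives at edges, and they form the same category over $\Lambda$ and over $L$. The remaining summands of $T$ then generate the $P_U$ at the junctions.
\end{proof}

\subsection{Descent to the algebras}

\begin{prp}\label{descent}
Let $T$ be a tilting complex over $\Lambda$ with $\End T=\Lambda'$, and let $v\mapsto v'$ be the bijection which $\Psi$ induces on the branches of the center. If $m_{v'}=m_v$ for all $v$, then $A$ and $A'$ are derived equivalent.
\end{prp}

\begin{proof}
Multiplying one arrow at $v'$ by a unit $u(z_{v'})$ defines an automorphism of $\Lambda'$ which multiplies $z_{v'}$ by that unit. We may thus assume $\Psi(z_v)=z_{v'}$.

By Lemma \ref{dual}, $\sE_T(\omega)$ is the $R$-dual of $\sE_T(\Lambda)$. The latter is a complex of free $R$-modules with free cohomology in degree $0$, so $\sE_T(\omega)$ also has cohomology only in degree $0$. It follows that $T\otimes A$ has no positive self-extensions and that $\Lambda'\to\End(T\otimes A)$ is surjective. Since $A$ is symmetric, $T\otimes A$ is a tilting complex, and the kernel of this surjection is $\{x:\varphi_T(x\Lambda')=0\}$.

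The graded endomorphism algebra of $T\otimes M_{|v|}(F)$ is the factor $M_{|v'|}(F)$ of $\Lambda'\otimes F$, placed in degree $0$. So this complex has cohomology in a single degree, and the supertrace of $\tr_v$ is $\pm\tr_{v'}$. Thus $\varphi_T$ differs from $\varphi'$ by one sign for each vertex. Multiplying an arrow at $v'$ by an $m_v$-th root of that sign removes the difference. Lemma \ref{dual} now gives $\End(T\otimes A)\cong A'$.
\end{proof}

\section{Rigidity of junctions}\label{S4}

This section proves Theorem \ref{C}. From now on all multiplicities are at least $6$.

\subsection{Degrees of resolutions}

Put $c_v=\sum_{h\in v}h\in\ZZ^\sH$. Let $G$ be the quotient of $\ZZ^\sH$ in which all $m_vc_v$ are identified with a single element $q$. Setting $\deg\alpha_h=h$ grades $A$ and the uncompleted versions of $\Lambda$ and $L$ by $G$; we use these versions in graded arguments. Let $G_n$ be the set of all $p+sq$, where $p$ is a sum of $r$ angles, $s\geq0$ and $r+2s=n$. Then $G_n+G_{n'}\subseteq G_{n+n'}$.

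\begin{lem}\label{degrees}
The $n$-th term of the minimal projective resolution of a simple left or right $A$-module in degree $0$ is generated in degrees belonging to $G_n$.
\end{lem}

\begin{proof}
By symmetry we treat a right module $S$. Let $\Lambda_0=\Lambda/\fr$. Over $\Lambda$, the syzygy of $S$ is a sum of modules $\alpha_h\Lambda$, and so is the syzygy of each $\alpha_h\Lambda$. Hence $\Tor^\Lambda_n(S,\Lambda_0)$ has degrees in $G_n$.

The module $e_U\omega$ is generated by $|U|-1$ elements of degree $q$, and its syzygy is a shift of $\bigoplus_{h\in U}(\alpha_h\Lambda)^{|U|-2}$. Hence, for $j\geq1$, the degrees of $\Tor_j^\Lambda(A,\Lambda_0)$ lie in $q+G_{j-1}\subseteq G_{j+1}$. Consider the spectral sequence
\[
E^2_{ij}=\Tor^A_i\big(S,\Tor^\Lambda_j(A,\Lambda_0)\big)\Longrightarrow\Tor^\Lambda_{i+j}(S,\Lambda_0).
\]
Each degree of $E^2_{n0}=\Tor_n^A(S,\Lambda_0)$ occurs in the limit or in some $E^2_{n-j-1,j}$ with $j\geq1$. The lemma follows by induction on $n$.
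\end{proof}

\subsection{A periodic complex}

We use the Koszul matrix factorization (see \cite{Eis} for matrix factorizations). Let $N$ be a vector space with commuting operators $a_v,b_v$ for $v\in V$, and put $\theta=\sum_va_vb_v$. Let
\[
K(N)=\Bbbk[\chi^{\pm1}]\otimes N\otimes{\textstyle\bigwedge}(\xi_v:v\in V),\qquad d=\sum_v\Big(a_v\frac{\partial}{\partial\xi_v}+\chi\,b_v\,\xi_v\wedge\Big),
\]
with $\chi$ in cohomological degree $2$ and $\xi_v$ in degree $-1$. Then $d^2=\chi\theta$.

\begin{lem}\label{koszul}
Suppose that $\theta$ is injective on $N$. Let $N_0\supseteq\theta N$ be a subspace such that all $a_v$ and $b_v$ map $N_0$ into $\theta N$. Then the connecting homomorphism identifies $H^iK(N/N_0)$ with $K(N_0/\theta N)^{i+1}$, which is a sum of $2^{|V|-1}$ copies of $N_0/\theta N$.
\end{lem}

\begin{proof}
If $dx=\chi\theta y$ in $K(N)$, then $\chi\theta(x-dy)=0$, so $x=dy$. Thus $K(N/\theta N)$ is acyclic. The differential of $K(N_0/\theta N)$ is zero.
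\end{proof}

Choose $\lambda_h\in\Bbbk^\times$ with $\sum_{h\in U}\lambda_h=0$ for every polygon $U$. Let $\sigma$ be the automorphism $\alpha_h\mapsto\lambda_{\rho h}\lambda_h^{-1}\alpha_h$ of $\Lambda$. It fixes every $C_h$, so it descends to $A$. Put
\[
y_v=\sum_{h\in v}\lambda_hC_h,\qquad y_v^-=\sum_{h\in v}\lambda_h^{-1}C_h .
\]
In the skew Laurent algebra $\Lambda[\chi^{\pm1}]$ with $\chi x=\sigma(x)\chi$, the elements $\chi y_v$ and $y_v^-\chi^{-1}$ are central, and their product is $z_v^2$. We let $a_v$ and $b_v$ be left multiplication by
\[
a_v=z_v^3,\qquad b_v=z_v^{m_v-4}y_v,\qquad\text{so that}\qquad\theta=z^m\sum_h\lambda_he_h\in\omega .
\]
The element $\theta$ is regular, and $\theta\Lambda$ is spanned by $z^m\fr$ and the $\theta e_U$. Therefore
\[
\omega/\theta\Lambda\cong\bigoplus_U\bS_U^{|U|-2}.
\]
Only junctions contribute to this sum. Now $K=K(A)=A[\chi^{\pm1}]\otimes\bigwedge(\xi_v)$ is a complex of $A$-bimodules. By Lemma \ref{koszul}, each of its cohomology bimodules is $(\omega/\theta\Lambda)^{2^{|V|-1}}$.

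\begin{prp}\label{formal}
In the derived category of $A$-bimodules, every bounded canonical truncation of $K$ is the direct sum of its shifted cohomology bimodules.
\end{prp}

\begin{proof}
Give $\chi$ the $G$-degree $-q$ and $\xi_v$ the $G$-degree $3c_v$. Then $K$ is a complex of graded bimodules. It suffices to show that $\Ext^{j+1}(H^iK,H^{i-j}K)=0$ in the graded category for all $j\geq1$.

The copies of $\omega/\theta\Lambda$ in the cohomology are indexed by monomials $\chi^k\prod_{v\in I}\xi_v$. Such a copy lies in $H^{2k-|I|-1}K$ and has $G$-degree $(1-k)q+3\sum_{v\in I}c_v$. So the degree of a copy in $H^{i-j}K$, minus the degree of a copy in $H^iK$, has the form
\[
\kappa q+3\sum_v\epsilon_vc_v,\qquad\text{where }\epsilon_v\in\{0,\pm1\}\text{ and }j=2\kappa+\sum_v\epsilon_v .
\]
A simple bimodule is resolved by the tensor product of a left and a right resolution. By Lemma \ref{degrees}, a non-zero extension therefore requires this difference to equal $p+sq$, where $p$ is a sum of $r$ angles and $r+2s=j+1$.

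Lifting this equation to $\ZZ^\sH$ gives integers $k_v$ with
\[
p=\sum_vp_vc_v,\qquad p_v=3\epsilon_v+m_vk_v\geq0,\qquad\sum_vk_v=\kappa-s .
\]
Since $r=\sum_vp_v|v|$, the equation $r+2s=j+1$ becomes
\begin{equation}\label{count}
\sum_v\big(p_v|v|-\epsilon_v-2k_v\big)=1 .
\end{equation}
As $m_v\geq6$, we have $k_v\geq0$. If $\epsilon_v=k_v=0$, the summand at $v$ is $0$. Otherwise $\epsilon_v=1$ or $k_v\geq1$, and the summand is at least $2\epsilon_v+(m_v-2)k_v\geq2$. So \eqref{count} has no solution.
\end{proof}

\subsection{Transport along a tilting complex}

Let $T=\bigoplus_WT_W$ be a tilting complex over $A$ with $\End T=A'$, where $W$ runs through the polygons of $\Gamma'$.

The automorphism $\sigma$ lies in the torus of rescalings of arrows which fix all $C_h$, and $T$ is invariant under this torus. Hence $H^*\sE_T(A[\chi^{\pm1}])$, with $\chi$ placed in degree $0$, is a skew Laurent algebra $A'[\chi'^{\pm1}]$ in degree $0$. The map $\Psi$ extends to a homomorphism from the center of $A[\chi^{\pm1}]$ to the center of $A'[\chi'^{\pm1}]$.

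Conjugation by $\chi'$ is an automorphism $\sigma'$ of $A'$. We claim that it fixes the line spanned by each arrow in $\rad A'/\rad^2A'$. Indeed, multiplication by $\sum_ht_h\alpha_h$ from $\rad/\rad^2$ to $\rad^2/\rad^3$ has rank $|\{h:t_h\neq0\}|$. So every automorphism permutes these lines, and inner ones fix them. Since $\sigma$ has roots of all orders in the torus, $\sigma'$ is an $|\sH'|!$-th power up to an inner automorphism. This proves the claim.

Call an element of $A'$ \emph{small} if it is a combination of paths around vertices $w$ of length at least $(m_w-1)|w|$. A product of two small elements is zero, and $z$ times a small element lies in the socle.

\begin{lem}\label{lead}
Let $x\in\rad A'$ satisfy $ax=x\tau(a)$ for all $a$, where $\tau$ is an automorphism fixing the lines of the arrows. Then the image of $x$ in $H'_w/(z_w^{m_w})$ either is divisible by $z_w^{m_w-1}$, or has lowest term $\sum_{h\in w}t_hC_h^j$ with $j\geq1$ and all $t_h\neq0$. If $x$ is central, the $t_h$ are equal.
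\end{lem}

\begin{proof}
Suppose that the lowest term is $\sum_ht_h\pi_h$, where $\pi_h$ is the path of length $l<(m_w-1)|w|$ starting with $\alpha_h$. Compare the terms of length $l+1$ in $\alpha_hx=x\tau(\alpha_h)$. On the left we have $t_{\rho h}$ times the path starting at $h$. On the right we have a non-zero multiple of $t_{\rho^{-l}h}$ times the path starting at $\rho^{-l}h$. So $|v|$ divides $l$ for $v=w$, and $t_{\rho h}$ is a non-zero multiple of $t_h$. The multiple is $1$ if $\tau$ is the identity.
\end{proof}

\begin{lem}\label{center}
There is a bijection $v\mapsto v'$ of vertices with $m_{v'}=m_v$ and the following property. We have $\Psi(a_v)=a'_v$ and $\Psi(\chi b_v)=\chi'b'_v$, where $a'_v$ and $b'_v$ are the images in $A'$ of elements
\[
\hat a_v\in z_{v'}^3\,\Bbbk[[z_{v'}]]^\times,\qquad\hat b_v\in z_{v'}^{m_v-3}(H'_{v'})^\times .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lead}, each nilpotent central element is a sum of polynomials in the $z_w$ and a small element. The same holds in $A$. Let $t_{vw}$ be the coefficient of $z_w$ in $\Psi(z_v)$.

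For $u\neq v$, the relation $z_uz_v=0$ gives $t_{uw}t_{vw}=0$. For each $v$ some $t_{vw}$ is non-zero, since otherwise $z_v^3$ would lie in the sixth power of the radical of the center. Thus $|V|\leq|V'|$. By symmetry equality holds, so $(t_{vw})$ is a monomial matrix and defines a bijection $v\mapsto v'$. Using $z_uz_v=0$ again, we find
\[
\Psi(z_v)=f_v(z_{v'})+\text{a small element},
\]
where $f_v$ has no constant term and a non-zero linear term. Hence $\Psi(z_v)^j=f_v(z_{v'})^j$ for $j\geq3$, and this holds modulo the socle for $j=2$. Lemma \ref{socle} gives $m_{v'}=m_v$. We take $\hat a_v=f_v(z_{v'})^3$.

Write $\Psi(\chi y_v)=\chi'x$ and $\Psi(y_v^-\chi^{-1})=x^-\chi'^{-1}$. The elements $x$ and $x^-$ are normal and nilpotent, so they lie in the radical and Lemma \ref{lead} applies to them. Their product $x^-x$ is $\Psi(z_v)^2$, which has order exactly $2$ in $z_{v'}$. Hence the lowest term of $x$ at $v'$ is $\sum_{h\in v'}t_hC_h$ with all $t_h\neq0$. As $m_v-4\geq2$, we have $b'_v=f_v(z_{v'})^{m_v-4}x$, which has a lift of the required form.
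\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $t_{W,U}=\dim\Hom^*(T_W,S_U)$ and $t_U=\sum_Wt_{W,U}\geq1$. We compute the dimension of $H^0\Hom^\bullet(T_W,T\otimes K)$ in two ways.

Since $T$ is bounded, $K$ may be replaced by a bounded truncation. By Proposition \ref{formal} the dimension is
\[
2^{|V|-1}\sum_U(|U|-2)\,t_U\,t_{W,U}.
\]

On the other hand, each $\Hom^\bullet(T_W,T\otimes K^i)$ has cohomology only in degree $0$. So we may compute with the complex $K(A'e_W)$ formed from left multiplication by $a'_v$ and $b'_v$. The lifts $\hat a_v,\hat b_v$ commute with each other, because the $\hat a_v$ are central and different $\hat b_v$ lie in different factors of $H'$. The element $\hat\theta=\sum_v\hat a_v\hat b_v$ is $z^m$ times a unit of $H'$, and it lies in $\omega'$ because $\theta=0$ in $A$.

It follows that $\hat\theta$ is injective on $N=\Lambda'e_W$, and that $\hat\theta N$ is spanned by $z^m\fr'e_W$ and $\hat\theta e_W$. So $\omega'e_W/\hat\theta N$ has dimension $|W|-2$ and is annihilated by the radical. By Lemma \ref{koszul} the dimension we are computing is $2^{|V|-1}(|W|-2)$. Therefore
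\begin{equation}\label{main}
|W|-2=\sum_U(|U|-2)\,t_U\,t_{W,U}.
\end{equation}

Summing over $W$ gives
\[
\sum_W(|W|-2)=\sum_U(|U|-2)\,t_U^2\geq\sum_U(|U|-2).
\]
The inverse equivalence gives the opposite inequality. Hence $t_U=1$ for every junction $U$, and $\RHom(T,S_U)$ is a shift of a simple module $S_{U'}$. The map $U\mapsto U'$ is injective because $\RHom(T,-)$ is an equivalence. By \eqref{main}, its image is the set of junctions of $\Gamma'$, and $|U'|=|U|$.
\end{proof}

\section{Cutting along junctions and derived equivalence classification}

We keep the notation of Section \ref{S4} and write $\RHom(T,S_U)\cong S_{U'}[n_U]$. For $h\in U$ put $n_h=n_U$. We cut the equivalence into sheets and read off (M1)--(M4).

\subsection{The cut algebra}

Let $B=L/\theta L$. It is obtained from $L$ by imposing $C_h^{m_v}=0$ at the legs and the relations of $A$ at the edges. Its blocks $B_X$ correspond to the sheets. It contains $\bar A=A/(s_U:U\text{ a junction})$ as a subalgebra. The radical and the idempotents of the edges span a common ideal $\fa$, with
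\[
\bar A/\fa=\Bbbk^{\text{junctions}},\qquad B/\fa=\Bbbk^{\text{legs}}.
\]

\begin{prp}\label{cut}
The complex $T\otimes_AB$ is a tilting complex with endomorphism algebra isomorphic to $B'$. It sends $S_h$ to $S_{h'}[n_h]$, for a bijection $h\mapsto h'$ of legs which maps each $U$ onto $U'$.
\end{prp}

\begin{proof}
For a junction $U$ we have $\sE_T(\bS_U)=\Bbbk$ in degree $0$. The inclusion $\bS_U=\Bbbk s_U\subset A$ induces a map $\Bbbk\to A'$ with image $\Bbbk\Psi(s_U)$. This is a non-zero sub-bimodule isomorphic to $\bS_{U'}$, so it equals $\Bbbk s_{U'}$. The long exact sequences now give
\[
H^*\sE_T(\bar A)=\bar A',\qquad H^*\sE_T(\fa)=\fa',
\]
and they show that $E=H^*\sE_T(B)$ is concentrated in degree $0$. So $T\otimes B$ is a tilting complex. Its endomorphism algebra $E$ contains $\bar A'$ and has $\fa'$ as an ideal, with $E/\fa'=\Bbbk^{\text{legs of }\Gamma}$. The factor indexed by $h$ records the action on $\Hom^*(T\otimes B,S_h)$. In particular $\dim E=\dim B'$, and $J=\rad E$ equals $\rad\bar A'=\rad B'$ as a ring.

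Lift the idempotents of $E/\fa'$ to orthogonal idempotents $f_h\in E$ with $\sum_{h\in U}f_h=e_{U'}$. For an arrow $\alpha_g$ of $\bar A'$, the element $f_h\alpha_g$ is annihilated on the right by all arrows other than $\alpha_{\rho g}$. So it is a multiple of $\alpha_g$ modulo $J^2$. Hence for each $g\in U'$ there is a unique $h\in U$ with $f_h\alpha_g\equiv\alpha_g$, and we put $f(g)=f_h$. The same argument applies to right multiplication. Comparing the two bracketings of $\alpha_{\rho^{-1}g}f_h\alpha_g$ shows that $\alpha_{\rho^{-1}g}f(g)\equiv\alpha_{\rho^{-1}g}$.

An idempotent $f_h$ which is not of the form $f(g)$ would annihilate $J$ on both sides and span a simple block of $E$. This is impossible, because $B$ has no simple block. As $|U|=|U'|$, we obtain a bijection $h\mapsto h'$ with $f(h')=f_h$.

For an angle $g$ of an edge let $f(g)$ be the idempotent of that edge. For all $g$ put
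\[
\tilde\alpha_g=f(g)\,\alpha_g\,f(\rho g)\equiv\alpha_g\pmod{J^2}.
\]
Then $\tilde\alpha_g\tilde\alpha_{g'}=0$ for $g'\neq\rho g$. This holds by orthogonality of the idempotents, unless $g'$ and $\rho g$ form an edge, in which case it follows from $\alpha_g\alpha_{g'}=0$.

It remains to check the long relations. Let $g\in v$. The element $f(g)\alpha_g$ is annihilated on the right by all arrows around vertices $w\neq v$, so its components at such $w$ have length at least $m_w|w|-1$. It follows that $\tilde\alpha_g$ is annihilated on the left by paths of length two around $w$. Its components at $w$ thus have length at least $m_w|w|-2$, and they disappear from any product of two or more $\tilde\alpha$'s around $v$. Consequently a product of $m_v|v|$ or more consecutive $\tilde\alpha$'s around $v$ equals the corresponding product of arrows.

So the $f(g)$ and $\tilde\alpha_g$ satisfy the relations of $B'$. They generate $E$, and the dimensions agree. Hence $E\cong B'$.
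\end{proof}

\subsection{Invariants of the sheets}

\begin{lem}\label{poincare}
For legs $h$ and $g$,
\[
\sum_it^i\dim\Ext^i_B(S_h,S_g)=\frac{\delta_{g,h}+\delta_{g,h^\sharp}\,t^{\ell(h)}}{1-t^2}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{res}, the numerator is the corresponding series for $L$. Since $\theta$ is normal and regular, there is an exact sequence
\[
\cdots\to\Ext_B^{i-2}(S_h,S_g)\to\Ext^i_B(S_h,S_g)\to\Ext^i_L(S_h,S_g)\xrightarrow{\ \partial\ }\Ext^{i-1}_B(S_h,S_g)\to\cdots,
\]
in which $\partial$ lowers the $G$-degree by $q$. The degree of a class in $\Ext_L^i$ is a sum of distinct angles. It is therefore not of the form $q+p$ with $p$ a sum of angles, because a lift of such an element to $\ZZ^\sH$ has a coefficient at least $m_v$ for some $v$. Thus $\partial=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that (M1)--(M4) hold. By (M4) there is a bijection $\beta$ of vertices which respects sheets and multiplicities. Propositions \ref{glue} and \ref{descent} give a derived equivalence.

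Conversely, let $A$ and $A'$ be derived equivalent, with all multiplicities at least $6$. Theorem \ref{C} and Proposition \ref{cut} provide the bijections of junctions and legs and the integers $n_h$. The blocks of $B$ and $B'$ provide a compatible bijection of sheets. Lemma \ref{poincare} gives (M1).

The equivalence between $B_X$ and $B_{X'}$ preserves the perfect complexes left orthogonal to all $S_h$. These form $\per eB_Xe$, where $e$ is the sum of the idempotents at the edges. In particular, $X$ and $X'$ have the same number of edges. If there is an edge, then $eB_Xe$ is the Brauer graph algebra of the graph obtained by deleting the legs.

The multi-set of multiplicities, the multi-set of perimeters and bipartiteness are derived invariants of Brauer graph algebras with at least two edges \cite{An,AZ}; see \cite[Theorem A]{OZ}. The same holds for one edge, since derived equivalent local algebras are isomorphic \cite{RZ}. Indeed, the algebra is then either $\Bbbk[x,y]/(xy,x^{m_v}-y^{m_w})$ or non-commutative of dimension $4m_v$. A face with legs has perimeter $\sum(\ell(h)-1)$ in this graph, and these numbers are preserved by (M1). Hence the perimeters of the closed faces agree. This proves (M2) and (M4) for sheets with edges, and (M3) when there are no legs.

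For the rest we use the Euler form on $K_0(\per B_X)$. Let $d_v(P_W)$ be the number of angles of $W$ at $v$. Counting composition factors shows that the Euler form is
\[
\sum_vm_v\,d_v\otimes d_v .
\]
If $X$ has no edge, it has a single vertex $v$, and $m_v$ is the greatest common divisor of the values of this form. This completes (M2) and (M4).

Finally, suppose that $X$ has a leg. The rational span of the $d_v$ is the annihilator of the radical of the Euler form, so it is preserved by the equivalence. The functional $\psi_h$ which counts the multiplicity of $P_h$ corresponds to $(-1)^{n_h}\psi_{h'}$. A combination of the $d_v$ lies in the span of the $\psi_h$ exactly when it vanishes on all edges. The intersection of the two spans is therefore zero if $X$ is not bipartite, and is spanned by $\sum_h\varepsilon(h)\psi_h$ if $\varepsilon$ is a bipartition. This proves (M3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
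Sufficiency is Proposition \ref{glue}. If $\Lambda$ and $\Lambda'$ are derived equivalent, give all vertices the multiplicity $6$. The resulting algebras are derived equivalent by Proposition \ref{descent}, and Theorem \ref{A} yields (M1)--(M3).
\end{proof}

\subsection{Concluding remarks}

\begin{rem}
Multiplicities may be permuted freely within a sheet, as they may for Brauer graph algebras. At the other extreme, suppose that $\Gamma$ has no edges. Then the sheets are the vertices and $h^\sharp=\rho h$. So two such algebras with multiplicities at least $6$ are derived equivalent only if their configurations are isomorphic.
\end{rem}

\begin{exa}
The signs in (M3) cannot be omitted. Take a sheet with two vertices joined by two edges, and put one leg $h_1$, $h_2$ in each of its two faces. Complete these legs to a junction by a third leg at a new vertex, and let all multiplicities be $6$. The legs $h_1$ and $h_2$ may lie at the same vertex or at different vertices. The two configurations satisfy (M1), (M2) and (M4), and all their sheets are bipartite. However, $n_{h_1}=n_{h_2}$, so $\varepsilon(h_1)\varepsilon(h_2)$ is an invariant. The two algebras are therefore not derived equivalent.
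\end{exa}

\begin{rem}\label{bound}
The bound on the multiplicities is used to split $m_v=3+(m_v-3)$ into two parts of size at least $3$, which excludes \eqref{count}, and to discard error terms in Lemma \ref{center} and Proposition \ref{cut}. We have not optimized it. At a vertex of multiplicity one the factorization of $\theta$ does not exist, so this case would need a different argument. We do not know whether (M1)--(M4) remain necessary for smaller multiplicities, once the legs at vertices with $m_v|v|=1$, which the algebra does not see, have been removed.
\end{rem}

\end{document}
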